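\documentclass[11pt,leqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{hyperref}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{unremark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cS}{\mathcal S}
\newcommand{\sF}{\mathscr F}
\newcommand{\HFC}{\mathrm{HFC}}

\begin{document}

\title[A hereditarily Lindel\"of space that is not dually discrete]
{The set of real numbers carries a hereditarily Lindel\"of topology\\ that is not dually discrete}
\author{Claude}
\date{Autonomous unpublished manuscript}


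\begin{abstract}
We construct in ZFC a Hausdorff topology on $\R$ that is hereditarily
Lindel\"of but not dually discrete. This solves a problem of Soukup and
Szeptycki, who asked for a $T_1$ example, even a consistent one. Under the
Continuum Hypothesis we also obtain a zero-dimensional example, and from it a
hereditarily Lindel\"of topological group that is not dually discrete.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{neighbourhood assignment} on a space $X$ is a map $N$ that sends each
point $x$ to an open set $N(x)$ containing $x$. A set $D\subseteq X$ is a
\emph{kernel} of $N$ if $\bigcup_{d\in D}N(d)=X$. The space is a
\emph{$D$-space} if each assignment has a closed discrete kernel \cite{vDP}.
It is \emph{dually discrete} if each assignment has a discrete kernel, closed
or not \cite{vMTW,AJW}.

Van Douwen asked whether regular Lindel\"of spaces are $D$-spaces (see the
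survey \cite{Gruenhage}). Assuming $\diamondsuit$, Soukup and Szeptycki built a
Hausdorff hereditarily Lindel\"of space that is not a $D$-space \cite{SS12}.
Recently Tsaban obtained a regular one from the Continuum Hypothesis (CH)
\cite{Tsaban}. Both theorems concern closed discrete kernels. A separate
question is whether every Lindel\"of space, or at least every hereditarily
Lindel\"of space, is dually discrete (see \cite{AJW,SS19}). Soukup and
Szeptycki proved that all $\HFC$ spaces are. They then asked whether some
hereditarily Lindel\"of $T_1$ space fails to be dually discrete, adding that a
consistent example would already be welcome \cite[Problem~11]{SS19}. They also
asked whether every $\HFC_w$ space is dually discrete
\cite[Problem~13]{SS19}. To our knowledge, no counterexample to either question
has appeared. We answer the first in ZFC and the second under CH.

Our results are stated in terms of Cantor--Bendixson height. The discrete
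spaces are those of height at most $1$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $1\leq\rho<\omega_1$. There is a topology $\tau$ on $\R$, finer than the
Euclidean topology, such that $X=(\R,\tau)$ has the following properties:
\begin{enumerate}[label=(\roman*)]
\item $X^\omega$ is hereditarily Lindel\"of and hereditarily separable;
\item some neighbourhood assignment on $X$ has no kernel of height at most
$\rho$.
\end{enumerate}
In particular, there is in ZFC a Hausdorff hereditarily Lindel\"of space that
is not dually discrete.
\end{theorem}

\begin{theorem}\label{thm:ch}
Assume CH, and let $1\leq\rho<\omega_1$. There is an $\HFC_w$ subspace $X$ of
$2^{\omega_1}$, of cardinality $\aleph_1$, that satisfies \textup{(i)} and
\textup{(ii)}. In particular, under CH there is a regular hereditarily
Lindel\"of space that is not dually discrete.
\end{theorem}

These statements are sharp in $\rho$, since every assignment on a hereditarily
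Lindel\"of space has a kernel of some countable height
(Lemma~\ref{lem:hl}). Whether a \emph{regular} Lindel\"of counterexample exists
in ZFC is not decided here.

The proof has features in common with the domain-theoretic model of the cocountable
real line due to Zhao, Shen and Xi \cite{ZSX}. They attach labels made of
countable sets to the elements of a poset, and read the labels by means of open
marker sets. They obtain compactness of an auxiliary topology from fans, which
occur inside every uncountable set by a theorem of Komj\'ath \cite{Komjath} and
are almost disjoint from one another. We attach one countable label $L_y$ to
each real $y$, and use the markers $\{y:d\notin L_y\}$ both as open sets and as
the neighbourhood assignment. The labels will be exactly the sets that must not
be kernels. The Lindel\"of property again comes from fans inside every
uncountable set, which now have to escape the labels. One convergent sequence
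is not enough for this, since a discrete set may contain all its terms. We
therefore use fans with transfinitely many layers. These are supplied by the
countability of the labels, so Komj\'ath's theorem itself is not needed.

Two ingredients are borrowed. From \cite{SS12} we take the device of
combining the assignment with a second countable Hausdorff topology, and the
reduction of the hereditary Lindel\"of property to disjoint families of finite
sets. The recursion in Section~\ref{sec:matrix} is a variant of the
Hajnal--Juh\'asz construction of HFD and HFC spaces (see \cite{Juhasz02}).

\section{Preliminaries}\label{sec:prelim}

We write $\mathfrak c=|\R|$ and identify an ordinal with the set of its
predecessors. Finite sets count as countable. An $m$-tuple $t$ is a function on
$m=\{0,\ldots,m-1\}$, and $\ran t$ is the set of its entries. The term
``Lindel\"of'' includes no separation axiom.

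We use the $\Delta$-system lemma in its indexed form \cite{Kunen}: given finite
sets $a_\alpha$ $(\alpha<\omega_1)$, there are an uncountable
$\Gamma\subseteq\omega_1$ and a set $r$, the \emph{root}, such that
$a_\alpha\cap a_\beta=r$ for all distinct $\alpha,\beta\in\Gamma$.

For a space $Y$, put $Y^{(0)}=Y$, let $Y^{(\xi+1)}$ be the set of non-isolated
points of $Y^{(\xi)}$, and take intersections at limit ordinals. We say that
$Y$ has \emph{height at most $\rho$}, and write $\hgt(Y)\leq\rho$, if
$Y^{(\rho)}=\varnothing$. The height of a subset is computed in its subspace
topology. The following facts are immediate by transfinite induction.
\begin{enumerate}[label=(H\arabic*)]
\item $(Y^{(\xi)})^{(\eta)}=Y^{(\xi+\eta)}$.
\item If $O$ is open in $Y$, then $O^{(\xi)}=O\cap Y^{(\xi)}$.
\item If $g:Z\to Y$ is continuous and injective, then
$g(Z^{(\xi)})\subseteq Y^{(\xi)}$. Hence a bound on the height persists in
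subspaces and in finer topologies.
\end{enumerate}

Consider a sequence $(y_\alpha,W_\alpha)_{\alpha<\omega_1}$ in which $W_\alpha$
is an open neighbourhood of $y_\alpha$. It is \emph{right-separated} if
$y_\beta\notin W_\alpha$ whenever $\alpha<\beta$, and \emph{left-separated} if
$y_\alpha\notin W_\beta$ whenever $\alpha<\beta$. A space is hereditarily
Lindel\"of exactly when it has no right-separated sequence, and hereditarily
separable exactly when it has no left-separated sequence \cite{Juhasz80}. The
sets $W_\alpha$ may be shrunk, so they can be taken from any base.

If all finite powers of $Y$ have one of these two properties, then so does
$Y^\omega$. Indeed, given a separated sequence in $Y^\omega$ with basic sets
$W_\alpha$, there is an $n$ such that uncountably many $W_\alpha$ restrict only
the first $n$ coordinates. The corresponding terms project to a separated
sequence in $Y^n$.

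\begin{lemma}\label{lem:hl}
Let $Y$ be hereditarily Lindel\"of.
\begin{enumerate}[label=(\roman*)]
\item If $D\subseteq Y$ and $\hgt(D)\leq\rho<\omega_1$, then $D$ is countable.
\item Every neighbourhood assignment on $Y$ has a kernel of countable height.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The set $D$ is the union of the discrete subspaces
$D^{(\xi)}\setminus D^{(\xi+1)}$ for $\xi<\rho$, and each of them is countable.

(ii) Given $N$, pick $y_\alpha\notin\bigcup_{\xi<\alpha}N(y_\xi)$ for as long as
this is possible. There is no right-separated sequence, so the process stops at
some $\lambda<\omega_1$, and $D=\{y_\alpha:\alpha<\lambda\}$ is a kernel. The
set $N(y_\xi)$ isolates $y_\xi$ in $\{y_\alpha:\xi\leq\alpha<\lambda\}$. By
induction, $D^{(\xi)}\subseteq\{y_\alpha:\xi\leq\alpha<\lambda\}$, whence
$\hgt(D)\leq\lambda$.
\end{proof}

\begin{definition}
A set $T\subseteq Y^m$, where $m\geq1$, is a \emph{disjoint system} if its
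members are injective tuples and distinct members have disjoint ranges.
\end{definition}

\section{Fans that escape sets of small height}\label{sec:fans}

We first bound the height of a finite union. Results of this kind are
classical, and a crude estimate is enough for us.

\begin{lemma}\label{lem:union}
For each $\rho<\omega_1$ there is $\rho^*<\omega_1$ such that, in every $T_1$
space, a finite union of subsets of height at most $\rho$ has height at most
$\rho^*$.
\end{lemma}
\begin{proof}
Let $Y=A\cup B$ be a $T_1$ space with $\hgt(A)\leq\alpha$ and
$\hgt(B)\leq\beta$. We show by induction on $\xi$ that
\[
A\cap Y^{((\beta+1)\cdot\xi)}\subseteq A^{(\xi)}.
\tag{3.1}
\]
The cases of zero and of limit ordinals are clear. Assume (3.1) for $\xi$, put
$Z=Y^{((\beta+1)\cdot\xi)}$, and let $a\in(A\cap Z)\setminus A^{(\xi+1)}$. Then
$a$ is an isolated point of $A^{(\xi)}$, so some open $U\subseteq Y$ satisfies
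$U\cap A^{(\xi)}=\{a\}$. The set $O=(U\cap Z)\setminus\{a\}$ is open in $Z$. By
(3.1) it misses $A$, and so $O\subseteq B$. Now (H2) and (H3) give
$O\cap Z^{(\beta)}=O^{(\beta)}=\varnothing$. Thus
$U\cap Z^{(\beta)}\subseteq\{a\}$, and therefore
\[
a\notin Z^{(\beta+1)}=Y^{((\beta+1)\cdot(\xi+1))}.
\]
This proves (3.1) for $\xi+1$.

With $\xi=\alpha$ we get $Y^{((\beta+1)\cdot\alpha)}\subseteq B$, and hence
$\hgt(Y)\leq(\beta+1)\cdot\alpha+\beta$. Put $\rho_1=\rho$ and
$\rho_{k+1}=(\rho+1)\cdot\rho_k+\rho$. A union of $k$ sets of height at most
$\rho$ then has height at most $\rho_k$, and we may take
$\rho^*=\sup_k\rho_k$.
\end{proof}

We write $\rho^{**}$ for $(\rho^*)^*$.

\begin{definition}
Let $\theta<\omega_1$. A \emph{$\theta$-fan} in a space is a sequence
$(T_\eta)_{\eta\leq\theta}$ of pairwise disjoint nonempty countable subsets,
called its \emph{layers}, such that
\[
T_\zeta\subseteq\overline{T_\eta}
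\qquad\text{whenever }\eta<\zeta\leq\theta.
\]
\end{definition}

For example, the terms of a nontrivial convergent sequence and its limit form
the two layers of a $1$-fan.

\begin{proposition}[Fan property]\label{prop:fan}
Let $T$ be an uncountable subset of a hereditarily separable space. For every
$\theta<\omega_1$ there is a $\theta$-fan whose layers are infinite subsets of
$T$.
\end{proposition}
\begin{proof}
By recursion on $\eta\leq\theta$, let $T_\eta$ be a countably infinite dense
subset of the uncountable set $T\setminus\bigcup_{\xi<\eta}T_\xi$. Every later
layer lies in this set, and hence in $\overline{T_\eta}$.
\end{proof}

\begin{proposition}[Escape property]\label{prop:escape}
Let $Y$ be a $T_1$ space, let $\rho<\omega_1$, and put $\theta=\rho^{**}$.
Suppose that $(T_\eta)_{\eta\leq\theta}$ is a $\theta$-fan in $Y^m$ whose union
$S$ is a disjoint system. If $D_0,\ldots,D_{k-1}\subseteq Y$ have height at most
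$\rho$, then there is $t\in S$ with
\[
\ran t\cap(D_0\cup\cdots\cup D_{k-1})=\varnothing.
\]
\end{proposition}
\begin{proof}
We first check, by induction on $\eta\leq\theta$, that
$T_\zeta\subseteq S^{(\eta)}$ whenever $\eta\leq\zeta\leq\theta$. Only the
successor step needs an argument. If $\zeta\geq\eta+1$, then $T_\eta$ and
$T_\zeta$ both lie in $S^{(\eta)}$. Each point of $T_\zeta$ belongs to
$\overline{T_\eta}\setminus T_\eta$, so it is not isolated in $S^{(\eta)}$.
This completes the induction. In particular,
$S^{(\theta)}\supseteq T_\theta\neq\varnothing$.

The set $D=D_0\cup\cdots\cup D_{k-1}$ has height at most $\rho^*$. Suppose that
it meets the range of every member of $S$. Then $S$ is the union of the sets
\[
S_i=\{t\in S:t(i)\in D\},\qquad i<m.
\]
The projection $t\mapsto t(i)$ maps $S_i$ continuously into $D$. It is injective
because $S$ is a disjoint system. By (H3), $\hgt(S_i)\leq\rho^*$.
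Lemma~\ref{lem:union}, applied in $Y^m$, now gives $\hgt(S)\leq\theta$. This
contradicts $S^{(\theta)}\neq\varnothing$.
\end{proof}

\section{The labelled real line}\label{sec:line}

This section uses only ZFC. Fix $\rho$ with $1\leq\rho<\omega_1$. Partition
$\R$ into sets $R_\beta$ $(\beta<\omega_1)$, each of cardinality $\mathfrak c$,
and put $Y_\beta=\bigcup_{\alpha<\beta}R_\alpha$. By recursion on $\beta$, we
give every $y\in R_\beta$ a countable \emph{label} $L_y\subseteq Y_\beta$.

Suppose that the points of $Y_\beta$ have been labelled. Let $\tau_\beta$ be the
topology on $Y_\beta$ generated by its Euclidean open subsets together with the
sets
\[
\{y\in Y_\beta:d\notin L_y\},\qquad d\in\R.
\]
Let $\mathcal D_\beta$ consist of the countable subsets of $Y_\beta$ that have
height at most $\rho$ with respect to $\tau_\beta$. This family contains
$\varnothing$ and has at most $\mathfrak c$ members. We may therefore choose the
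labels on $R_\beta$ so that
\[
\{L_y:y\in R_\beta\}=\mathcal D_\beta.
\]

When the recursion is finished, define the \emph{markers}
\[
U_d=\{y\in\R:d\notin L_y\},\qquad d\in\R.
\]
Let $\tau$ be generated by the Euclidean topology and the markers, and put
$X=(\R,\tau)$. The space $X$ is Hausdorff, because $\tau$ is finer than the
Euclidean topology.

\begin{lemma}\label{lem:labels}
The labels are exactly the countable subsets of $X$ of height at most $\rho$.
Moreover, $d\in U_d$ for every $d\in\R$.
\end{lemma}
\begin{proof}
The traces on $Y_\beta$ of the generators of $\tau$ are the generators of
$\tau_\beta$. So $(Y_\beta,\tau_\beta)$ is a subspace of $X$, and
$\mathcal D_\beta$ is the family of all countable subsets of $Y_\beta$ of height
at most $\rho$ in $X$. Every countable set of reals is contained in some
$Y_\beta$, and the first assertion follows. For the second, if $d\in R_\beta$,
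then $L_d\subseteq Y_\beta$ while $d\notin Y_\beta$.
\end{proof}

For $n\geq1$, a base of $X^n$ is given by the sets
\[
W(B;a_0,\ldots,a_{n-1})
=\{t\in B:L_{t(i)}\cap a_i=\varnothing\text{ for all }i<n\},
\tag{4.1}
\]
where $B$ is a product of $n$ open intervals with rational endpoints and each
$a_i$ is a finite set of reals.

\begin{proposition}\label{prop:hs}
Every finite power of $X$ is hereditarily separable.
\end{proposition}
\begin{proof}
Let $T\subseteq X^n$. We define countable sets $J_k\subseteq\R$ and
$S_k\subseteq T$, starting from $J_0=\varnothing$. Only countably many sets
(4.1) have all their $a_i$ inside $J_k$. Let $S_k$ contain a point of $T$ from
each such set that meets $T$, and put
\[
J_{k+1}=J_k\cup\bigcup\{L_{s(i)}:s\in S_k,\ i<n\}.
\]
Let $J=\bigcup_kJ_k$ and $S=\bigcup_kS_k$.

Suppose that $W=W(B;a_0,\ldots,a_{n-1})$ meets $T$. Then so does the larger set
\[
W'=W(B;a_0\cap J,\ldots,a_{n-1}\cap J).
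\]
The finite sets $a_i\cap J$ all lie in one $J_k$, so there is $s\in S\cap W'$.
Since $L_{s(i)}\subseteq J$, we have
\[
L_{s(i)}\cap a_i=L_{s(i)}\cap a_i\cap J=\varnothing\qquad(i<n).
\]
Hence $s\in W$. Thus the countable set $S$ is dense in $T$.
\end{proof}

That proof used nothing about the labels except their countability. Their
height enters in the next one.

\begin{proposition}\label{prop:lindelof}
Every finite power of $X$ is hereditarily Lindel\"of.
\end{proposition}
\begin{proof}
Suppose that $(t_\alpha,W_\alpha)_{\alpha<\omega_1}$ is right-separated in
$X^n$, where
\[
W_\alpha=W(B_\alpha;a_{\alpha,0},\ldots,a_{\alpha,n-1}).
\]
After passing to an uncountable subsequence, we may assume that all $B_\alpha$
equal one set $B$, and that for each $i<n$ the sets $a_{\alpha,i}$ form a
$\Delta$-system with root $r_i$. Put
\[
b_\alpha=\bigcup_{i<n}(a_{\alpha,i}\setminus r_i).
\]
A real belongs to $b_\alpha$ for at most $n$ values of $\alpha$. Thinning out
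once more, we may assume that the $b_\alpha$ are pairwise disjoint and have the
same size $m$.

Let $\alpha<\beta$. From $t_\beta\in W_\beta$ we know that $t_\beta\in B$ and
that $L_{t_\beta(i)}\cap r_i=\varnothing$ for all $i<n$. Since
$t_\beta\notin W_\alpha$, it follows that
\[
b_\alpha\cap\bigcup_{i<n}L_{t_\beta(i)}\neq\varnothing
\qquad(\alpha<\beta<\omega_1).
\tag{4.2}
\]
In particular $m\geq1$. List each $b_\alpha$ as an injective $m$-tuple. These
tuples form an uncountable disjoint system in $X^m$. By
Propositions~\ref{prop:hs} and~\ref{prop:fan}, the system contains the layers
of a $\rho^{**}$-fan. The fan involves only countably many indices $\alpha$, so
we can choose $\beta$ above all of them.

By Lemma~\ref{lem:labels}, the sets $L_{t_\beta(i)}$ have height at most $\rho$.
Proposition~\ref{prop:escape} therefore gives $\alpha<\beta$ such that
$b_\alpha$ misses each of them. This contradicts (4.2).
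\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assertion (i) follows from Propositions~\ref{prop:hs} and~\ref{prop:lindelof}.
By Lemma~\ref{lem:labels}, $N(d)=U_d$ is a neighbourhood assignment. Let
$D\subseteq X$ have height at most $\rho$. It is countable by
Lemma~\ref{lem:hl}(i), so $D=L_y$ for some real $y$. Then $y\notin U_d$ for
every $d\in D$, and $D$ is not a kernel of $N$. This proves (ii).
\end{proof}

\section{A labelled matrix under CH}\label{sec:matrix}

To obtain a regular space we make the markers clopen. The proof of
Proposition~\ref{prop:hs} then no longer applies, and hereditary separability
has to be built in by recursion. From now on we assume CH, keep $\rho$ fixed,
and reuse the letters $X$ and $L$ for the new space and its labels.

We shall define a matrix $f:\omega_1\times\omega_1\to2$ and labels
$L_\beta\subseteq\beta$. The space $X$ will be the set $\omega_1$ with the
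topology generated by the clopen sets
\[
\{y:f(y,d)=e\},\qquad d<\omega_1,\ e\in2.
\]
Thus rows are points and columns are coordinates. For $\beta<\omega_1$, let
$\sigma_\beta$ be the topology on $\beta$ generated by the sets
$\{y<\beta:f(y,d)=e\}$ with $d<\beta$ and $e\in2$. It depends only on the
restriction of $f$ to $\beta\times\beta$.

A \emph{test} is a countably infinite disjoint system
$\cS\subseteq\omega_1^{\,m}$, for some $m\geq1$. It \emph{lies below $\beta$} if
all entries of its members are less than $\beta$. For such a test and for
$p,q\in2^m$, let $\cS[\beta;p,q]$ be the set of those $b\in\cS$ that satisfy
both of the following conditions:
\begin{enumerate}[label=(\alph*)]
\item $f(b(j),\beta)=p(j)$ for all $j<m$;
\item either $\ran b\cap L_\beta\neq\varnothing$, or $f(\beta,b(j))=q(j)$ for
all $j<m$.
\end{enumerate}

By CH there are sequences $(\cS_\beta)$, $(C_\beta)$ and $(P_\beta)$, indexed
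by $\omega_1$, that list respectively the tests, the countable subsets of
$\omega_1$ and the two-element subsets of $\omega_1$. We arrange that each
object is listed uncountably often.

At stage $\beta$, the matrix is known on $\beta\times\beta$. We also have the
labels $L_\alpha$ and countable families $\sF_\alpha$ of tests for all
$\alpha<\beta$. Put $L_\beta=C_\beta$ if $C_\beta\subseteq\beta$ and $C_\beta$
has height at most $\rho$ with respect to $\sigma_\beta$. Otherwise put
$L_\beta=\varnothing$. Let $\sF_\beta$ consist of
\begin{itemize}
\item the members of $\sF_\alpha$, for all $\alpha<\beta$;
\item the sets $\cS[\alpha;p,q]$, for all $\alpha<\beta$, all
$\cS\in\sF_\alpha$ and all $p,q$;
\item the test $\cS_\beta$, provided that it lies below $\beta$.
\end{itemize}
By condition (R3) below at the earlier stages, $\sF_\beta$ is a countable family
of tests lying below $\beta$. Set $f(\beta,\beta)=1$, and complete row $\beta$
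and column $\beta$ by the next lemma.

\begin{lemma}\label{lem:step}
The values $f(y,\beta)$ for $y<\beta$ and $f(\beta,d)$ for $d<\beta$ can be
chosen so that:
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item $f(\beta,d)=0$ for all $d\in L_\beta$;
\item if $P_\beta=\{y,z\}\subseteq\beta$, then $f(y,\beta)\neq f(z,\beta)$;
\item $\cS[\beta;p,q]$ is infinite for all $\cS\in\sF_\beta$ and all $p,q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The choices that satisfy (R1) form the compact metrizable space
$K=2^\beta\times2^{\beta\setminus L_\beta}$. Condition (R2) defines a nonempty
open subset of $K$.

Fix $\cS\in\sF_\beta$, patterns $p,q$ and $k<\omega$. The choices for which
$\cS[\beta;p,q]$ has at least $k$ members form an open subset of $K$. To see
that it is dense, suppose that finitely many values have been prescribed. As
$\cS$ is an infinite disjoint system, it has $k$ members whose entries are not
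involved in these prescriptions. For each such $b$, set $f(b(j),\beta)=p(j)$
for all $j$. If $\ran b$ misses $L_\beta$, also set $f(\beta,b(j))=q(j)$ for all
$j$. These requirements are compatible, and they put the $k$ members into
$\cS[\beta;p,q]$.

There are only countably many quadruples $(\cS,p,q,k)$, so the Baire category
theorem provides the required choice.
\end{proof}

This finishes the recursion. By (R2), distinct points have distinct rows. Hence
$y\mapsto f(y,\cdot)$ embeds $X$ into $2^{\omega_1}$, and $X$ is a
zero-dimensional Hausdorff space of cardinality $\aleph_1$.

\begin{lemma}\label{lem:labels2}
The sets $L_\beta$ are exactly the countable subsets of $X$ of height at most
$\rho$.
\end{lemma}
\begin{proof}
The topology that $X$ induces on $\beta$ is finer than $\sigma_\beta$. By (H3),
each $L_\beta$ has height at most $\rho$ in $X$.

Conversely, let $D\subseteq X$ be countable with $\hgt(D)\leq\rho$. For $d\in D$,
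let $\xi(d)$ be the ordinal such that $d$ is an isolated point of
$D^{(\xi(d))}$. Choose a basic open set $V_d$ with
$V_d\cap D^{(\xi(d))}=\{d\}$. Choose $\beta$ with $C_\beta=D$, so large that it
exceeds the points of $D$ and all coordinates on which the sets $V_d$ depend.
Write $E$ for the set $D$ with the topology induced by $\sigma_\beta$. Each
$V_d\cap D$ is open in $E$.

We claim that $E^{(\xi)}\subseteq D^{(\xi)}$ for all $\xi$. Assume this for
$\xi$, and let $d\in E^{(\xi)}\setminus D^{(\xi+1)}$. Then $\xi(d)=\xi$, so
$V_d$ isolates $d$ in $E^{(\xi)}$, and $d\notin E^{(\xi+1)}$. Limit steps are
clear. Therefore $\hgt(E)\leq\rho$, and so $L_\beta=D$.
\end{proof}

\begin{lemma}\label{lem:generic}
For every test $\cS$ there is $\gamma(\cS)<\omega_1$ with the following
property. If $F$ is a nonempty finite subset of
$\omega_1\setminus\gamma(\cS)$, and patterns $p_\beta,q_\beta$ are given for
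$\beta\in F$, then
\[
\bigcap_{\beta\in F}\cS[\beta;p_\beta,q_\beta]
\]
is infinite.
\end{lemma}
\begin{proof}
Let $\gamma(\cS)$ be a stage at which $\cS$ is listed and below which it lies.
Then $\cS\in\sF_\beta$ for all $\beta\geq\gamma(\cS)$. Let $\beta$ be the least
element of $F$. By (R3), $\cS'=\cS[\beta;p_\beta,q_\beta]$ is a test, and it
belongs to $\sF_{\beta'}$ for all $\beta'>\beta$. Moreover,
\[
\cS'[\beta';p,q]=\cS'\cap\cS[\beta';p,q].
\]
The assertion follows by repeating this step through $F$ in increasing order.
\end{proof}

\section{The powers of the zero-dimensional space}\label{sec:powers}

For a $k$-tuple $s$ and an $m$-tuple $b$ of countable ordinals, write
\[
f[s,b]=\bigl(f(s(i),b(j))\bigr)_{i<k,\ j<m}\in2^{k\times m}.
\]
For $t\in X^n$ and a finite $a\subseteq\omega_1$, put
\[
W(t,a)=\{u\in X^n:f(u(i),d)=f(t(i),d)\text{ for all }i<n,\ d\in a\}.
\]
We call this a basic set with \emph{support} $a$. As $a$ varies, these sets
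form a base at $t$.

\begin{lemma}\label{lem:reduce}
For $\alpha<\omega_1$, let $t_\alpha\in X^n$ be distinct points and let
$W_\alpha$ be a neighbourhood of $t_\alpha$. There are an uncountable
$\Gamma\subseteq\omega_1$, injectively indexed disjoint systems
$\{s_\alpha:\alpha\in\Gamma\}\subseteq X^k$ and
$\{b_\alpha:\alpha\in\Gamma\}\subseteq X^m$, and a matrix $\pi\in2^{k\times m}$
such that, for all $\alpha,\beta\in\Gamma$,
\[
f[s_\beta,b_\alpha]=\pi\quad\Longrightarrow\quad t_\beta\in W_\alpha.
\]
\end{lemma}
\begin{proof}
Choose finite sets $a_\alpha$ with $\alpha\in a_\alpha$ and
$W(t_\alpha,a_\alpha)\subseteq W_\alpha$. On an uncountable set $\Gamma$ of
indices, the sets $a_\alpha$ form a $\Delta$-system with root $r$, and the sets
$\ran t_\alpha$ form one with root $R$. Let $b_\alpha$ and $s_\alpha$ be the
increasing enumerations of $a_\alpha\setminus r$ and
$\ran t_\alpha\setminus R$. Both are nonempty for all but finitely many
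$\alpha$, because $\alpha\in a_\alpha$ and the $t_\alpha$ are distinct. By
shrinking $\Gamma$ we can arrange the following:
\begin{itemize}
\item the tuples $s_\alpha$ and $b_\alpha$ have fixed lengths $k,m\geq1$;
\item for each $i<n$, either $t_\alpha(i)$ does not depend on $\alpha$, or there
is $l<k$ with $t_\alpha(i)=s_\alpha(l)$ for all $\alpha\in\Gamma$;
\item for $i<n$ and $d\in r$, the value $f(t_\alpha(i),d)$ does not depend on
$\alpha$;
\item $f[s_\alpha,b_\alpha]$ is a fixed matrix $\pi$.
\end{itemize}
Suppose that $f[s_\beta,b_\alpha]=\pi$, and let $i<n$. If
$t_\beta(i)=t_\alpha(i)$, these two points have the same row. Otherwise they
are $s_\beta(l)$ and $s_\alpha(l)$ for the same $l$. Their rows then agree on
$r$ by the third item, and on $\ran b_\alpha$ by the fourth. In either case the
rows agree on $a_\alpha$, so $t_\beta\in W(t_\alpha,a_\alpha)$.
\end{proof}

\begin{proposition}\label{prop:hs2}
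Every finite power of $X$ is hereditarily separable.
\end{proposition}
\begin{proof}
Suppose that $(t_\alpha,W_\alpha)_{\alpha<\omega_1}$ is left-separated in $X^n$,
and apply Lemma~\ref{lem:reduce}. The tuples $s_\alpha$ indexed by the first
$\omega$ members of $\Gamma$ form a test $\cS$. Since the $b_\beta$ have
disjoint ranges, there is $\beta\in\Gamma$ beyond these indices such that all
entries of $b_\beta$ are at least $\gamma(\cS)$.

Apply Lemma~\ref{lem:generic} with $F=\ran b_\beta$. At $b_\beta(j)$, take the
$j$th column of $\pi$ as the pattern $p$, and take any pattern as $q$.
Condition (a) then yields $\alpha<\beta$ with $f[s_\alpha,b_\beta]=\pi$. Hence
$t_\alpha\in W_\beta$, a contradiction.
\end{proof}

Fans are now available in every $X^m$. The next proposition shows that a fan
survives the restrictions imposed by finitely many late rows.

\begin{proposition}\label{prop:rows}
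Let $T\subseteq X^m$ be an uncountable disjoint system. There are a countable
$S\subseteq T$ and $\gamma<\omega_1$ with the following property. For every
$k\geq1$, every injective $k$-tuple $s$ with entries at least $\gamma$, and
every $\pi\in2^{k\times m}$, some $b\in S$ satisfies $f[s,b]=\pi$.
\end{proposition}
\begin{proof}
Put $\theta=\rho^{**}$. By Propositions~\ref{prop:hs2} and~\ref{prop:fan},
there is a $\theta$-fan $(T_\eta)_{\eta\leq\theta}$ with infinite layers
contained in $T$. Let $S$ be its union.

For each $\delta<\omega_1$, only countably many basic subsets of $X^m$ have
support contained in $\delta$. A closing-off argument of length $\omega$
therefore gives $\gamma<\omega_1$ such that
\[
\gamma(V_0\cap T_\eta)\leq\gamma
\tag{6.1}
\]
whenever $\eta\leq\theta$, the set $V_0$ is basic with support contained in
$\gamma$, and $V_0\cap T_\eta$ is infinite.

Fix $s$ and $\pi$ as in the statement. Let $G$ be the set of those $b\in S$
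such that, for each $i<k$,
\[
\ran b\cap L_{s(i)}\neq\varnothing
\quad\text{or}\quad
f(s(i),b(j))=\pi(i,j)\ \text{ for all }j<m.
\tag{6.2}
\]

We claim that if $V\subseteq X^m$ is basic and $V\cap T_\eta$ is infinite, then
$V\cap T_\eta\cap G\neq\varnothing$. Write $V=W(u,a)$ and put
$V_0=W(u,a\cap\gamma)$. Then $\cS=V_0\cap T_\eta$ is a test, and
$\gamma(\cS)\leq\gamma$ by (6.1). Let $F=(a\setminus\gamma)\cup\ran s$. For
$\beta\in F$ and $j<m$, define
\[
p_\beta(j)=f(u(j),\beta),\qquad
q_\beta(j)=
\begin{cases}
\pi(i,j)&\text{if }\beta=s(i),\\
0&\text{if }\beta\notin\ran s.
\end{cases}
\]
By Lemma~\ref{lem:generic}, some $b$ belongs to $\cS[\beta;p_\beta,q_\beta]$ for
every $\beta\in F$. Condition (a), together with $b\in V_0$, gives $b\in V$.
Condition (b) gives $b\in G$. The claim is proved.

It follows that $(T_\eta\cap G)_{\eta\leq\theta}$ is again a $\theta$-fan.
Indeed, the claim with $V=X^m$ shows that its layers are nonempty. If
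$\eta<\zeta$ and $t\in T_\zeta$, then $t\in\overline{T_\eta}\setminus T_\eta$.
As $X^m$ is $T_1$, every basic neighbourhood of $t$ meets $T_\eta$ in an
infinite set. By the claim, it meets $T_\eta\cap G$.

Finally, apply Proposition~\ref{prop:escape} to this new fan and the labels
$L_{s(0)},\ldots,L_{s(k-1)}$, which have height at most $\rho$ by
Lemma~\ref{lem:labels2}. We obtain $b\in G$ whose range misses all these
labels. For this $b$, the second alternative in (6.2) holds for every $i<k$.
That is, $f[s,b]=\pi$.
\end{proof}

\begin{proposition}\label{prop:lindelof2}
Every finite power of $X$ is hereditarily Lindel\"of.
\end{proposition}
\begin{proof}
Suppose that $(t_\alpha,W_\alpha)_{\alpha<\omega_1}$ is right-separated in
$X^n$, and apply Lemma~\ref{lem:reduce}. Let $S$ and $\gamma$ be given by
Proposition~\ref{prop:rows} for $T=\{b_\alpha:\alpha\in\Gamma\}$. Choose
$\beta\in\Gamma$ above the indices of all members of $S$, with every entry of
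$s_\beta$ at least $\gamma$. Then $f[s_\beta,b_\alpha]=\pi$ for some
$\alpha<\beta$. Hence $t_\beta\in W_\alpha$, a contradiction.
\end{proof}

We recall the definition of $\HFC_w$ used in \cite{SS19}, following
\cite{Juhasz02}. A subspace of $2^{\omega_1}$ is $\HFC_w$ if, for every
$m\geq1$, each uncountable family of pairwise disjoint $m$-element subsets of
$\omega_1$ has a countable subfamily $\mathcal E$ with this property: for every
$q\in2^m$, all but countably many points of the subspace take the values
$q(0),\ldots,q(m-1)$, in increasing order of coordinates, on some member of
$\mathcal E$.

\begin{proof}[Proof of Theorem~\ref{thm:ch}]
Identify $X$ with the set of rows of $f$. The case $k=1$ of
Proposition~\ref{prop:rows} shows that $X$ is $\HFC_w$. Assertion (i) follows
from Propositions~\ref{prop:hs2} and~\ref{prop:lindelof2}.

Since $f(d,d)=1$, the formula $N(d)=\{y:f(y,d)=1\}$ defines a neighbourhood
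assignment. Let $D\subseteq X$ have height at most $\rho$. By
Lemmas~\ref{lem:hl}(i) and~\ref{lem:labels2}, $D=L_\beta$ for some $\beta$. By
(R1), the point $\beta$ lies in no $N(d)$ with $d\in D$. Thus $D$ is not a
kernel of $N$, which proves (ii).
\end{proof}

\begin{corollary}\label{cor:group}
Under CH there is a Hausdorff abelian topological group $H$ such that
$H^\omega$ is hereditarily Lindel\"of and $H$ is not dually discrete.
\end{corollary}
\begin{proof}
Let $X$ and $N$ be as above, and let $H$ be the free abelian topological group
over the Tychonoff space $X$. It is Hausdorff, it is algebraically generated by
$X$, and it contains $X$ as a closed subspace \cite[Section~7.1]{AT}. The maps
\[
(x_1,\ldots,x_n)\mapsto\pm x_1\pm\cdots\pm x_n
\]
show that each finite power of $H$ is a countable union of continuous images of
finite powers of $X$. Hence all finite powers of $H$ are hereditarily
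Lindel\"of, and so is $H^\omega$.

Put $N'(x)=N(x)\cup(H\setminus X)$ for $x\in X$, and $N'(x)=H\setminus X$ for
$x\notin X$. This is a neighbourhood assignment on $H$. If $D$ were a discrete
kernel of $N'$, then $D\cap X$ would be a discrete kernel of $N$.
\end{proof}

\begin{corollary}\label{cor:independent}
The existence of a regular Lindel\"of space of cardinality $\aleph_1$ that is
not dually discrete is independent of ZFC.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:ch} gives such a space under CH. On the other hand, a
Lindel\"of space of cardinality less than the dominating number $\mathfrak d$
is Menger, and Aurichi proved that Menger $T_1$ spaces are $D$-spaces
\cite[Corollary~2.7]{Aurichi}. So there is no such space when
$\mathfrak d>\aleph_1$.
\end{proof}

\begin{rem}
The same argument shows that, when $\mathfrak d=\mathfrak c$, the space of
Theorem~\ref{thm:main} has the least possible cardinality. As $D$-spaces are
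dually discrete, Theorem~\ref{thm:main} strengthens the conclusion of the
example in \cite{SS12} while dispensing with $\diamondsuit$, at the price of
cardinality $\mathfrak c$. Likewise, Theorem~\ref{thm:ch} strengthens the
conclusion of \cite[Theorem~1.1]{Tsaban} under the same hypothesis. We do not
know whether ZFC alone yields a regular Lindel\"of space that is not dually
discrete.
\end{rem}

\end{document}
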